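\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\A{\mathbf A}
\newcommand\Mb{\mathfrak M_{\mathrm b}}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\dd{\mathrm d}
\newcommand\id{\mathrm{id}}
\newcommand\Mat{\mathrm{Mat}}

\title{The star-exponential of $SL(2,\R)$ on the contracted hyperboloid:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bieliavsky, de Goursac, Maeda and Spinnler stated that the moment map of
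$SL(2,\R)$ on the contracted one-sheeted hyperboloid exponentiates to a
continuous homomorphism into bounded star-multipliers, realizing the principal
series. We show that this is false as printed, because the exponential has to
mix the two components of the contraction. It becomes true, for the same
star-product and on the same Hilbert space, once pairs of multipliers are
replaced by $2\times2$ matrices of multipliers. We prove the corrected theorem
for all values of the parameters, by Fourier transformation and changes of
variables. We also obtain the exponential in closed Bessel form, and restore a
missing term in the associated Bessel identity.
\end{abstract}

\tableofcontents

\section{Introduction}

In deformation quantization \cite{BFFLS}, operators are replaced by functions
on phase space, composed by a star-product, and unitary groups are replaced by
star-exponentials. For a Hamiltonian action with moment map $\lambda$, the
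star-exponential is the solution operator $f\mapsto v_t$ of
\begin{equation}\label{eq-def}
\partial_tv_t=\frac i\theta\,\lambda_X\star v_t,\qquad v_0=f.
\end{equation}
Unitary representations have been recovered in this way for exponential groups
\cite{AC} and for the principal series of semisimple groups \cite{Cahen}.

Bieliavsky, de Goursac, Maeda and Spinnler \cite{BGMS} considered
\eqref{eq-def} for $G=SL(2,\R)$ on the curvature contraction $\tilde M$ of a
one-sheeted hyperboloid. This space consists of two copies of the Poincar\'e
coset $M\simeq\R^2$, which carries the invariant star-product $\star_\theta$ of
\cite{Bie,BG}. Let $\A_\theta$ be the Hilbert algebra $(L^2(M),\star_\theta)$
and $\Mb(\A_\theta)$ the von Neumann algebra of its bounded multipliers. The
second copy is given the parameter $-\theta$, so that
$L^2(\tilde M)=\A_\theta\oplus\A_{-\theta}$. The main theorem of \cite{BGMS}
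(Introduction and Proposition~6.4; all our references are to the arXiv text)
asserts that there is a weakly continuous map $\cE$ on $G$ with the following
properties.
\begin{itemize}
\item[(a)] $v_t=\cE(e^{tX})\star f$ solves \eqref{eq-def} for all
$X\in\mathfrak{sl}(2,\R)$ and $f\in L^2(\tilde M)$.
\item[(b)] $\cE$ is a group homomorphism, and its left action on
$L^2(\tilde M)$ is unitarily equivalent to $\cP\otimes\id$, where $\cP$ is the
spherical principal series representation attached to the hyperboloid.
\item[(c)] $\cE$ takes its values in $\Mb(\A_\theta)\oplus\Mb(\A_{-\theta})$.
\end{itemize}

\emph{We do not prove this statement as printed, because (a), (b) and (c) are
incompatible} (Theorem~\ref{thm-no}). The reason is simple. Left multiplication
by one of the moments is positive on $\A_\theta$ and negative on
$\A_{-\theta}$. By (a), the projection onto $\A_\theta$ is therefore a spectral
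projection of a generator. By (c), it commutes with $G$. This contradicts (b),
since $\cP$ is irreducible.

Only (c) has to be changed. The algebra in (c) is the diagonal of the matrix
algebra $\Mat_2(\Mb(\A_\theta))$, and we prove (Theorem~\ref{thm-main}) that
(a) and (b) hold for a strongly continuous homomorphism
\[
\cE:SL(2,\R)\longrightarrow\Mat_2(\Mb(\A_\theta))=\Mb(\Mat_2(\A_\theta)).
\]
The proof has two steps. First, star-multiplication by the moments on the two
components is written as a single triple of differential operators on
$\R^*=\R\setminus\{0\}$. Second, this triple is seen to be the weighted Fourier
transform of the generators of $\cP$. The second chart of \cite{BGMS}, its two
Moyal products, the intertwiners between star-products and the Sturm--Liouville
analysis are not needed, and no differential equation has to be solved. We use
no result of \cite{BGMS}.

The ingredients have a history. The kernel transform of
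Section~\ref{sec-star} combines two transforms used in \cite{BGMS} and goes
back to \cite{Bie}. The idea of transporting the principal series by a Fourier
integral is also in \cite[Section~5.1]{BGMS}. The resulting realization on
$\R^*$ is the classical Kirillov model, whose Bessel kernel is due to Gel'fand,
Graev and Pyatetskii-Shapiro \cite{GGP}; see also \cite{CPS,Mot}. Closest to
our argument is the work on conformal quantum mechanics by Andrzejewski
\cite[Section~4]{And} and by Anous and Skulte \cite[Section~3.1]{AS}. They
explain that the principal series requires two half-lines, with Hamiltonians of
opposite signs. Our contribution is to identify this model directly inside the
star-product, and to deduce both the correction and the short proof.

Sections~\ref{sec-star} and~\ref{subsec-inter} contain the whole proof of the
corrected theorem, and Section~\ref{subsec-bessel} gives the expression of
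$\cE$ by Bessel functions. The obstruction to (c) is proved in
Section~\ref{sec-no}. In Section~\ref{sec-concl} we compare our formulas with
those of \cite{BGMS} and, as an application, correct its Bessel identity.

\section{Star-product on the contracted hyperboloid}\label{sec-star}

\subsection{Kernels and multipliers}

Fix $\kappa>0$ and $\theta\in\R^*$, and put $k=\kappa/\theta$. Scalar products
are antilinear in the first variable. In the coordinates $(a,\ell)$ of
$M=\R^2$, the star-product (denoted $\star^1_\theta$ in \cite{BGMS}) is
\begin{multline}\label{eq-star}
(f_1\star_\theta f_2)(a,\ell)=\frac{k^2}{\pi^2}\int
\sqrt{\cosh2(a_1-a_2)\cosh2(a_2-a)\cosh2(a-a_1)}\;
f_1(a_1,\ell_1)f_2(a_2,\ell_2)\\
\times e^{ik(\ell\sinh2(a_1-a_2)+\ell_1\sinh2(a_2-a)+\ell_2\sinh2(a-a_1))}
\,\dd a_1\dd a_2\dd\ell_1\dd\ell_2 .
\end{multline}
Define the \emph{kernel} $\hat f(w,w')$ of a function $f$ by
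\begin{equation}\label{eq-hat}
\hat f\big(a+\tfrac u2,a-\tfrac u2\big)=\frac{|k|}{2\pi}\sqrt{\cosh u}
\int f(a,\ell)\,e^{-ik\ell\sinh u}\,\dd\ell .
\end{equation}
By Plancherel's theorem in the variable $k\sinh u$, the map $f\mapsto\hat f$ is
a bijection of $L^2(M)$ onto $L^2(\R^2)$, with
$\|\hat f\|^2=\frac{|k|}{2\pi}\|f\|^2$ and inverse
\begin{equation}\label{eq-inv}
f(a,\ell)=\int\sqrt{\cosh u}\;e^{ik\ell\sinh u}\,
\hat f\big(a+\tfrac u2,a-\tfrac u2\big)\,\dd u .
\end{equation}
Let $\cD$ be the dense space of those $f$ whose kernel lies in the algebraic
tensor product $C_c^\infty(\R)\otimes C_c^\infty(\R)$. By \eqref{eq-inv}, they
are Schwartz functions with compact support in $a$.

\begin{proposition}\label{prop-kernel}
For $f_1,f_2\in\cD$, the kernel of $f_1\star_\theta f_2$ is
$\int\hat f_1(w,z)\hat f_2(z,w')\,\dd z$, and the kernel of $\overline{f_1}$ is
$\overline{\hat f_1(w',w)}$.
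\end{proposition}
\begin{proof}
In \eqref{eq-star}, the integrals over $\ell_1$ and $\ell_2$ are given by
\eqref{eq-hat} with $u=2(a-a_2)$ and $u=2(a_1-a)$ respectively. Now put
$u=2(a_1-a_2)$ and $z=a_1+a_2-a$, so that $\dd u\,\dd z=4\,\dd a_1\dd a_2$.
The product becomes
\[
\int\sqrt{\cosh u}\;e^{ik\ell\sinh u}\,
\hat f_1\big(a+\tfrac u2,z\big)\hat f_2\big(z,a-\tfrac u2\big)\,\dd z\,\dd u,
\]
and \eqref{eq-inv} gives the first claim. The second is read off
\eqref{eq-hat}.
\end{proof}

The product thus extends by continuity to $L^2(M)$, and $\A_\theta$ is the
algebra of Hilbert--Schmidt operators on $L^2(\R,\dd w)$. A bounded multiplier
is determined by its left action, a bounded operator $L$ with
$L(f_1\star_\theta f_2)=L(f_1)\star_\theta f_2$. This condition says that $L$
commutes with all Hilbert--Schmidt operators in the variable $w'$. Hence
\begin{equation}\label{eq-mult}
\Mb(\A_\theta)=\{T\otimes\id\ :\ T\text{ bounded on }L^2(\R,\dd w)\}.
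\end{equation}

\subsection{Moment maps}

Let $H=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$F=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. The moments are
\[
\lambda_H=\kappa\ell,\qquad\lambda_E=\frac\kappa2e^{-2a},\qquad
\lambda_F=\frac12e^{2a}(\gamma-\kappa\ell^2).
\]
Two values of the constant $\gamma$ occur in \cite{BGMS}. The theorem itself
(Section~6.2 there) concerns $\gamma=1+\theta^2/(2\kappa)$, whereas the
Introduction announces it for the classical value $\gamma=1$. To cover both, we
allow any $\gamma>0$ and choose $\nu$ with
\[
\nu^2=\frac12-\frac{\gamma\kappa}{\theta^2},\qquad \nu\in i\R\cup(0,1).
\]
For $\gamma=1+\theta^2/(2\kappa)$ we take $\nu=-i\sqrt\kappa/\theta$.

When $\lambda=e^{2ma}\ell^n$ and $f\in\cD$, the $\ell_1$-integral defining
$\lambda\star_\theta f$ is the Fourier transform of a polynomial. The proof of
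Proposition~\ref{prop-kernel} then applies with the distribution
\[
\hat\lambda(w,w-u)=(i/k)^n\,e^{mw}\sqrt{\cosh u}\;\delta^{(n)}(\sinh u)\,
e^{m(w-u)} .
\]
The substitution $s=\sinh u$, for which
$\sqrt{\cosh u}\,\dd u=(1+s^2)^{-1/4}\dd s$, shows that
$\sqrt{\cosh u}\,\delta^{(n)}(\sinh u)$ equals $\delta$, $\delta'$ and
$\delta''-\frac12\delta$ for $n=0,1,2$. Consequently
$f\mapsto\frac i\theta\lambda_X\star_\theta f$ acts on kernels as
$D_X\otimes\id$, where
\begin{equation}\label{eq-Dw}
D_H=-\partial_w,\qquad D_E=\frac{ik}2e^{-2w},\qquad
D_F=\frac i{2k}\,e^w(\partial_w^2-\nu^2)\,e^w .
\end{equation}

\subsection{The two components}

As in \cite[Section~6.2]{BGMS}, the component of $\tilde M$ labelled by
$\epsilon=\pm1$ carries the product $\star_{\epsilon\theta}$ and the moments
$\epsilon\lambda_X$. We write $\star$ and $\lambda_X$ for the resulting product
and moments on $\tilde M$. On the component $\epsilon$, formulas
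\eqref{eq-hat}--\eqref{eq-Dw} hold with $k$ replaced by $\epsilon k$. We merge
$w$ and $\epsilon$ into the single variable
\[
\xi=\frac{\epsilon k}2e^{-2w}\in\R^* .
\]
Up to a constant factor in the norm, this gives
\begin{equation}\label{eq-tensor}
L^2(\tilde M)=\cH\otimes L^2(\R,\dd w'),\qquad
\cH=L^2(\R,\dd w)\oplus L^2(\R,\dd w)
=L^2\Big(\R^*,\frac{\dd\xi}{2|\xi|}\Big).
\end{equation}
With $N=\xi\partial_\xi=-\frac12\partial_w$, the operators \eqref{eq-Dw} take
the same form on both components:
\begin{equation}\label{eq-D}
D_H=2N,\qquad D_E=i\xi,\qquad
D_F=\frac i\xi\Big(N-\frac{1-\nu}2\Big)\Big(N-\frac{1+\nu}2\Big).
\end{equation}

The reflection $\ell\mapsto-\ell$ identifies $\A_{-\theta}$ with $\A_\theta$
and leaves kernels unchanged. By \eqref{eq-mult}, the operators $T\otimes\id$
with $T$ bounded on $\cH$ therefore form the algebra $\Mat_2(\Mb(\A_\theta))$,
acting on column vectors by star-multiplication. It is the multiplier algebra
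of the Hilbert algebra $\Mat_2(\A_\theta)$, and its diagonal is
$\Mb(\A_\theta)\oplus\Mb(\A_{-\theta})$.

Since the initial condition in \eqref{eq-def} is only square integrable, the
equation is understood in the sense of distributions.

\begin{definition}
A family of bounded operators $U(g)$ on $L^2(\tilde M)$ with $U(1)=\id$
\emph{solves \eqref{eq-def} for $X$} if
\begin{equation}\label{eq-weak}
\frac{\dd}{\dd t}\langle h,U(e^{tX})f\rangle
=\frac i\theta\langle\lambda_X\star h,U(e^{tX})f\rangle
\qquad\text{for all }f\in L^2(\tilde M),\ h\in\cD\oplus\cD .
\end{equation}
The same definition applies on one component, with $f\in\A_\theta$ and
$h\in\cD$.
\end{definition}

\section{Direct construction of the star-exponential}

\subsection{Intertwining with the principal series}\label{subsec-inter}

From now on $a,b,c,d$ are the entries of
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$. Put
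$\mathcal Fu(\xi)=\int e^{ix\xi}u(x)\,\dd x$ and
\[
\cP_\nu(g)u(x)=|a-cx|^{-1-\nu}\,u\Big(\frac{dx-b}{a-cx}\Big),\qquad
\|u\|_\nu^2=\frac1{2\pi}\int|\xi|^{-\Re\nu}|\mathcal Fu(\xi)|^2\,\dd\xi .
\]
We use the following textbook facts \cite[Chapters~II and~VII]{Knapp}. On the
completion of the Schwartz space $\mathcal S(\R)$ for this norm, $\cP_\nu$ is
a strongly continuous irreducible unitary representation. Schwartz functions,
being smooth in the compact picture, are smooth vectors.

For $\nu\in i\R$ this is the spherical principal series on $L^2(\R)$, and
$\nu=-i\sqrt\kappa/\theta$ gives the representation used in
\cite[Section~4.3]{BGMS}. For $0<\nu<1$ it is the complementary series, the
squared norm being a multiple of
$\iint\overline{u(x)}u(y)|x-y|^{\nu-1}\dd x\,\dd y$. Among the cases of
\cite{BGMS}, real $\nu>0$ occurs only for $\gamma=1$ and $\theta^2>2\kappa$.

Define
\[
Vu(\xi)=\pi^{-1/2}\,|\xi|^{(1-\nu)/2}\,\mathcal Fu(\xi).
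\]
Then $\|Vu\|_\cH=\|u\|_\nu$, and $V\mathcal S(\R)$ contains
$C_c^\infty(\R^*)$. So $V$ extends to a unitary operator onto $\cH$.

\begin{theorem}\label{thm-main}
For all $\kappa>0$, $\theta\ne0$ and $\gamma>0$, the formula
\[
\cE(g)=V\cP_\nu(g)V^{-1}\otimes\id
\]
defines a strongly, hence weakly, continuous homomorphism from $SL(2,\R)$ into
the unitary group of $\Mat_2(\Mb(\A_\theta))$. Its action on $L^2(\tilde M)$ is
unitarily equivalent to $\cP_\nu\otimes\id$, and it solves \eqref{eq-def} for
every $X\in\mathfrak{sl}(2,\R)$.
\end{theorem}
\begin{proof}
In view of \eqref{eq-tensor} and the unitarity of $V$, only the last assertion
needs a proof. On $\mathcal S(\R)$, differentiation gives
\[
\dd\cP_\nu(H)=-2x\partial_x-1-\nu,\qquad\dd\cP_\nu(E)=-\partial_x,\qquad
\dd\cP_\nu(F)=x(x\partial_x+1+\nu).
\]
The usual rules for the Fourier transform give
\[
V\partial_x=-i\xi\,V,\qquad Vx=-\frac i\xi\Big(N-\frac{1-\nu}2\Big)V,\qquad
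Vx\partial_x=-\Big(N+\frac{1+\nu}2\Big)V .
\]
Comparing with \eqref{eq-D}, we find $V\,\dd\cP_\nu(X)=D_XV$. Now
$\cD\oplus\cD$ corresponds to $C_c^\infty(\R^*)\otimes C_c^\infty(\R)$, and
$V^{-1}C_c^\infty(\R^*)\subset\mathcal S(\R)$. Hence
$\frac{\dd}{\dd s}\big|_{s=0}\cE(e^{sX})h=\frac i\theta\lambda_X\star h$ in
norm for every $h\in\cD\oplus\cD$. Equation \eqref{eq-weak} follows by
differentiating
\[
\langle h,\cE(e^{(t+s)X})f\rangle=\langle\cE(e^{-sX})h,\cE(e^{tX})f\rangle
\]
at $s=0$.
\end{proof}

\subsection{Expression by Bessel functions}\label{subsec-bessel}

For $y>0$ and $|\Re\nu|<1$, the classical integral representations
\cite[10.9.8 and 10.32.7]{DLMF} give
\begin{align*}
B_+(y)&:=\frac2\pi\int_0^\infty\cos(y\cosh r)\cosh(\nu r)\,\dd r
=-\frac{Y_\nu(y)+Y_{-\nu}(y)}{2\cos(\pi\nu/2)},\\
B_-(y)&:=\frac2\pi\int_0^\infty\cos(y\sinh r)\cosh(\nu r)\,\dd r
=\frac2\pi\cos(\pi\nu/2)\,K_\nu(y).
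\end{align*}
Both functions are real for our values of $\nu$. Write
$\rho(g)=V\cP_\nu(g)V^{-1}$. Its kernel is the known kernel of the Kirillov
model \cite{GGP,CPS}; we include the computation.

\begin{theorem}\label{thm-bessel}
If $c\neq0$, then $\rho(g)$ acts on $C_c^\infty(\R^*)$ by the kernel
\begin{equation}\label{eq-kernel}
e^{i(a\xi+d\eta)/c}\;y\,B_{\operatorname{sgn}(\xi\eta)}(y),\qquad
y=\frac{2\sqrt{|\xi\eta|}}{|c|},
\end{equation}
with respect to $\dd\eta/(2|\eta|)$. In particular, for $t\neq0$, the entry
$(\epsilon,\epsilon')$ of $\cE(e^{tF})$ is the multiplier with kernel
\[
\exp\Big(\frac{ik}{2t}\big(\epsilon e^{-2w}+\epsilon'e^{-2w'}\big)\Big)\;
y\,B_{\epsilon\epsilon'}(y),\qquad y=\Big|\frac kt\Big|\,e^{-w-w'} .
\]
\end{theorem}
\begin{proof}
Let $Vu\in C_c^\infty(\R^*)$. We express $u$ by Fourier inversion in
$V\cP_\nu(g)u$ and exchange the integrals, as justified below. This gives the
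kernel
\begin{equation}\label{eq-osc}
\frac1\pi|\xi|^{\frac{1-\nu}2}|\eta|^{\frac{1+\nu}2}
\int|a-cx|^{-1-\nu}\exp\Big(i\xi x-i\eta\,\frac{dx-b}{a-cx}\Big)\dd x .
\end{equation}
With $z=cx-a$, the phase is $(a\xi+d\eta)/c+(\xi z+\eta/z)/c$. The substitution
$z=\pm|\eta/\xi|^{1/2}e^r$ yields
\begin{equation}\label{eq-z}
\int_\R|z|^{-1-\nu}e^{i(\xi z+\eta/z)/c}\,\dd z
=2\pi\,|\xi/\eta|^{\nu/2}B_{\operatorname{sgn}(\xi\eta)}(y),
\end{equation}
and \eqref{eq-kernel} follows.

To justify the exchange, restrict to $1/R<|z|<R$, where Fubini's theorem
applies, and let $R\to\infty$. The function $\cP_\nu(g)u$ is bounded and
$O(1/|x|)$, so its truncations and their Fourier transforms converge in
$L^2(\R)$. The truncations of \eqref{eq-z} converge locally uniformly in
$(\xi,\eta)\in\R^*\times\R^*$. Indeed, as $|\Re\nu|<1$, it suffices to
integrate by parts once, in $z$ near infinity and in $1/z$ near zero.
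\end{proof}

\section{Obstruction to a diagonal star-exponential}\label{sec-no}

A multiplier of $\A_\theta\oplus\A_{-\theta}$ preserves both summands. Part (i)
below therefore shows that (a), (b) and (c) are incompatible for all values of
the parameters. Part (ii) rules out the version on one component,
$G\to\Mb(\A_\theta)$, also announced in \cite{BGMS}. Its hypothesis holds for
every $\theta$ when $\gamma=1+\theta^2/(2\kappa)$, and for $\theta^2<2\kappa$
when $\gamma=1$. We shall use the relation
\begin{equation}\label{eq-weyl}
e^{tF}=j\,e^{-tE}j^{-1},\qquad j=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm-no}
\textup{(i)} Let $U$ be a unitary representation of $G$ on $L^2(\tilde M)$ that
solves \eqref{eq-def} for $E$ and is unitarily equivalent to $\cP\otimes\id$,
with $\cP$ irreducible. Then $U$ does not preserve $\A_\theta$.

\textup{(ii)} If $\nu^2<0$, no unitary representation of $G$ on $\A_\theta$
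solves \eqref{eq-def} for both $E$ and $F$.
\end{theorem}
\begin{proof}
In either case, write $U(e^{tX})=e^{it\Lambda_X/\theta}$ with $\Lambda_X$
self-adjoint. Equation \eqref{eq-weak} at $t=0$ gives
$\langle h,\Lambda_Xf\rangle=\langle\lambda_X\star h,f\rangle$ for all $f$ in
the domain of $\Lambda_X$. So every test function $h$ lies in this domain, and
$\Lambda_Xh=\lambda_X\star h$. For $X=E$, this is multiplication of the kernel
by $\theta\xi=\frac12\epsilon\kappa e^{-2w}$. Multiplication by
$\theta\xi\pm i$ maps the test space onto itself, so this operator is
essentially self-adjoint there. Hence $\Lambda_E$ is multiplication by
$\theta\xi$.

(i) The spectral projection of $\Lambda_E$ for $(0,\infty)$ is the projection
onto $\A_\theta$. Under the equivalence with $\cP\otimes\id$, it becomes
$P\otimes\id$, where $P\neq0,\id$ is a spectral projection of the generator of
$\cP(e^{tE})$. If $U$ preserved $\A_\theta$, the range of $P$ would be
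invariant under $\cP$, contradicting irreducibility.

(ii) On $\A_\theta$ we have $\Lambda_E\geq0$, so \eqref{eq-weyl} gives
$\Lambda_F=-U(j)\Lambda_EU(j)^{-1}\leq0$. Take $h\in\cD$ with
$\hat h(w,w')=e^{-w}\psi(w)\chi(w')$ and $\chi\neq0$. By \eqref{eq-Dw},
\begin{equation}\label{eq-form}
\langle h,\lambda_F\star_\theta h\rangle
=C\int\big(|\nu|^2|\psi|^2-|\psi'|^2\big)\,\dd w,\qquad C>0 .
\end{equation}
This is positive for $\psi(w)=\psi_0(w/R)$ with $0\ne\psi_0\in C_c^\infty(\R)$
and $R$ large, a contradiction.
\end{proof}

\section{Conclusion}\label{sec-concl}

\subsection{Comparison with the original statement}

Take $\gamma=1+\theta^2/(2\kappa)$. Theorem~\ref{thm-main} gives (a) and (b).
Its target cannot be made smaller: since $\cP_\nu$ is irreducible, $\cE(G)$
generates the von Neumann algebra $\Mat_2(\Mb(\A_\theta))$.

One may instead keep (c) and give up (b). The diagonal part
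$\cE_{++}\oplus\cE_{--}$ is strongly continuous and satisfies (c). It also
satisfies (a), because the projections onto the two components preserve the
test space and commute with $\lambda_X\star$. It is this diagonal part that is
computed in \cite{BGMS}. For instance, on the first component \eqref{eq-osc} is
the formula for the star-exponential in \cite[Section~6.3]{BGMS}, up to the
normalizing factor $|k|/2\pi$.

The discrepancy arises in \cite[Theorem~5.2]{BGMS}. The map $W$ defined there
retains only the two diagonal blocks of a Hilbert--Schmidt operator on a direct
sum, so it is neither injective nor multiplicative. The blocks it discards from
the star-exponential are those containing $K_\nu$ in Theorem~\ref{thm-bessel}.
That theorem also replaces \cite[Theorem~3.4]{BGMS}, which expands the
exponential of $\lambda_F$ on one component as a unitary group with spectral
values $-s^2\le0$. Such an expansion is excluded by \eqref{eq-form}.

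\subsection{Application to a Bessel identity}

We finally write \eqref{eq-weyl} in terms of kernels. Deriving such formulas
from a group law is a known method; see \cite[Corollary~4.5.1]{KM} for Weber's
second exponential integral.

\begin{theorem}\label{thm-id}
For $\nu\in i\R\cup(0,1)$, $\alpha,\beta>0$ and $t\in\R^*$, one has, as an
improper integral,
\begin{multline}\label{eq-id}
\int_0^\infty\Big(e^{-its^2}B_+(\alpha s)B_+(\beta s)
+e^{its^2}B_-(\alpha s)B_-(\beta s)\Big)s\,\dd s\\
=\frac1{2|t|}\,e^{i(\alpha^2+\beta^2)/(4t)}\,
B_+\Big(\frac{\alpha\beta}{2|t|}\Big).
\end{multline}
\end{theorem}
\begin{proof}
We first check convergence, using the standard asymptotics
\cite[Chapter~10]{DLMF}. Near zero, $B_\pm(y)=O(y^{-\delta})$ for some
$\delta<1$. At infinity, $B_-$ decays exponentially. By Hankel's expansion,
$sB_+(\alpha s)B_+(\beta s)$ is a sum of four terms
$(c_0+c_1/s)e^{i(\pm\alpha\pm\beta)s}$ and a remainder $O(s^{-2})$. One
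integration by parts then shows that the integral converges locally uniformly
in $(\alpha,\beta,t)$.

For $\varphi,\psi\in C_c^\infty(0,\infty)$, relation \eqref{eq-weyl} gives
\[
\langle\varphi,\rho(e^{tF})\psi\rangle
=\int e^{-it\xi}\;\overline{\rho(j^{-1})\varphi(\xi)}\;\rho(j^{-1})\psi(\xi)\,
\frac{\dd\xi}{2|\xi|}.
\]
Insert \eqref{eq-kernel} on both sides. Write the arguments of $\varphi$ and
$\psi$ as $\alpha^2/4$ and $\beta^2/4$, and put $\xi=\pm s^2$ on the right.
Locally uniform convergence allows us to integrate over $s$ first. The two
sides of \eqref{eq-id} thus have the same integral against
$\overline{\varphi(\alpha^2/4)}\,\psi(\beta^2/4)\,\dd\alpha\,\dd\beta$. Being
continuous, they are equal.
\end{proof}

\begin{remark}
Put $\nu=-i\tau$ with $\tau\in\R^*$, and $p^2=it$. By \eqref{eq-z}, the right
side of \eqref{eq-id} is exactly that of \cite[Theorem~6.5]{BGMS}. The left
side there has the form $\int_0^\infty e^{-its^2}Q(s)\,s\,\dd s$, with no term
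in $e^{its^2}$. Here $Q$ is bounded, and $sQ(s)$ has an expansion of the kind
used above.

That identity cannot hold. Subtracting it from \eqref{eq-id} and setting
$\xi=\pm s^2$, we would obtain a bounded function of $\xi\in\R$, tending to
zero at infinity, whose Fourier transform is supported at $t=0$. Such a
function is a polynomial, hence zero. But for $\xi=-s^2$ it equals
$\frac12B_-(\alpha s)B_-(\beta s)$, which does not vanish identically. The term
with $B_-$ is the contribution of the second component.
\end{remark}

\begin{thebibliography}{99}

\bibitem{And} K.~Andrzejewski, \emph{Quantum conformal mechanics},
arXiv:1506.05596.

\bibitem{AS} T.~Anous and J.~Skulte, \emph{An invitation to the principal
series}, arXiv:2007.04975.

\bibitem{AC} D.~Arnal and J.-C.~Cortet, \emph{Repr\'esentations $*$ des groupes
exponentiels}, J.~Funct. Anal. 92 (1990), 103--135.

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz and
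D.~Sternheimer, \emph{Deformation theory and quantization I, II}, Ann. Physics
111 (1978), 61--151.

\bibitem{Bie} P.~Bieliavsky, \emph{Strict quantization of solvable symmetric
spaces}, J.~Symplectic Geom. 1 (2002), 269--320.

\bibitem{BG} P.~Bieliavsky and V.~Gayral, \emph{Deformation quantization for
actions of K\"ahlerian Lie groups}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem{BGMS} P.~Bieliavsky, A.~de Goursac, Y.~Maeda and F.~Spinnler,
\emph{Non-formal star-exponential on contracted one-sheeted hyperboloids},
arXiv:1501.07491.

\bibitem{Cahen} B.~Cahen, \emph{Deformation program for principal series
representations}, Lett. Math. Phys. 36 (1996), 65--75.

\bibitem{CPS} J.~W.~Cogdell and I.~Piatetski-Shapiro, \emph{The Arithmetic and
Spectral Analysis of Poincar\'e Series}, Academic Press, 1990.

\bibitem{GGP} I.~M.~Gel'fand, M.~I.~Graev and I.~I.~Pyatetskii-Shapiro,
\emph{Representation Theory and Automorphic Functions}, Saunders, 1969.

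\bibitem{Knapp} A.~W.~Knapp, \emph{Representation Theory of Semisimple Groups},
Princeton University Press, 1986.

\bibitem{KM} T.~Kobayashi and G.~Mano, \emph{The inversion formula and
holomorphic extension of the minimal representation of the conformal group},
arXiv:math/0607007.

\bibitem{Mot} Y.~Motohashi, \emph{Elements of automorphic representations},
arXiv:1112.4226.

\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of
Mathematical Functions}, Cambridge University Press, 2010.

\end{thebibliography}
\end{document}
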